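# Production of Massive Fermions after the Last Zero Crossing and Leptogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the large-coupling asymptotic expansion of the abundance of fermions produced at preheating, with closed-form coefficients and a proved remainder. It applies to every fixed mass $m_X>m_\phi/2$ and every inflaton potential with a quadratic minimum. The energy fraction grows with the resonance parameter as $q^{2n/(2n-1)}$, where $n$ is the smallest integer above $2m_X/m_\phi$. This exceeds the known laws $q$ and $q\ln^{3/2}q$ by a power of $q$. Almost all the particles are created after the total fermion mass has stopped vanishing, and they form alternately full and empty shells in momentum space. The law also holds for generic complex couplings, for which the mass never vanishes. For right-handed neutrinos with mass close to the inflaton mass, the baryon asymmetry can be a hundred times larger than previously estimated.

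## 1 Introduction

Any baryon asymmetry must be generated after inflation. Leptogenesis [2] achieves this through the decay of heavy right-handed neutrinos, so its outcome depends on how many of them the early Universe contains. If they are heavier than half the inflaton mass, they cannot come from two-body inflaton decay. They can still be created during preheating [3,4], while the inflaton oscillates coherently.

Giudice, Peloso, Riotto and Tkachev [1] computed this process for a fermion $X$ with total mass $m_X+g\phi(t)$. They found that particles appear in bursts at the zeros of this mass, and that production ends when the oscillations become too small to reach zero. Their estimate of the final energy fraction is
$$\frac{\rho_X}{\rho}\simeq\frac{g^2}{3\pi^2}\propto q,\qquad q=\frac{g^2\phi^2(0)}{4m_\phi^2},\tag{1}$$
where $\phi(0)\simeq0.28M_{\rm P}$.

Peloso and Sorbo [5] and Greene and Kofman [6] solved each zero crossing analytically and treated the phases between crossings as random. This gives a half-filled Fermi sphere, and it multiplies eq. (1) by a factor growing as $\ln^{3/2}q$. The same formula is used in current work on leptogenesis at preheating [7].

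In this paper we show that, at any fixed mass, the zero crossings supply a vanishing fraction of the particles as $q\to\infty$. After the last crossing, each mode still red-shifts through the resonances $j\phi\to X\bar X$. At large $q$ these saturate the Pauli bound out to momenta far beyond the sphere filled by the bursts. We compute the resulting spectrum and abundance without any assumption on the phases.

Several ingredients have appeared before.

- Multi-inflaton resonances of light fermions were studied in refs. [4,8] for a quartic potential, where modes do not drift through them.
- Pauli saturation of the one-quantum resonance is discussed in ref. [9], and the red-shift of modes through that resonance in ref. [10].
- Fermion production without a zero crossing was noticed in ref. [11].
- Channels $j\phi\to2\chi$ and their interference were computed perturbatively for gravitationally produced scalars in ref. [12].

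To our knowledge, the abundance law and the shell structure derived here are new.

Section 2 states and proves the result. Section 3 applies it to leptogenesis and identifies the masses for which it matters at realistic couplings.

## 2 Heavy Fermion Production at Large Coupling

### 2.1 The Basic Formalism

We set $m_\phi=1$ and $\mu=m_X/m_\phi>1/2$, and take
$${\cal L}=-\bar X\left(m_X+g\phi\,e^{i\alpha\gamma_5}\right)X .$$
The case of ref. [1] is $\alpha=0$. The potential is smooth, with $V=\frac12\phi^2+O(\phi^3)$. From an initial time $t_0$ on, $\phi(t)$ and $a(t)$ are a fixed solution of the Klein–Gordon and flat Friedmann equations which relaxes to this minimum. As in ref. [1], we neglect back-reaction and the decay of $X$.

Define
$$Q=\frac{gM_{\rm P}}{\sqrt{3\pi}\,m_\phi}\simeq2.33\sqrt q,\qquad A=g\sqrt{2\rho}=\tfrac32QH .$$
Here $A$ is the oscillation amplitude of the fermion mass. Large $Q$ is compatible with small $g$, since $m_\phi\ll M_{\rm P}$.

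Near the minimum write $\dot\phi=-\sqrt{2\rho}\sin\theta$ and ${\rm sgn}(\phi)\sqrt{2V}=\sqrt{2\rho}\cos\theta$. The background equations become
$$\dot H=-3H^2\sin^2\theta,\qquad\dot\theta=w(H\cos\theta)-\tfrac32H\sin2\theta,\qquad g\phi=A\cos\theta\;u(H\cos\theta),\tag{2}$$
where $u,w$ are smooth and $u(0)=w(0)=1$. In particular $H$ is of order $1/t$.

For a trigonometric polynomial $F$ of zero mean, integration by parts gives $\int^tHF(\theta)\,dt={\rm const}+O(1/t)$. Up to terms $O(t^{-2})$, both $\dot\theta-1$ and the last term of
$$\frac{d}{dt}\frac1H=\frac32-\frac34\frac{d}{dt}\sin2\theta-\frac32(1-\dot\theta)\cos2\theta$$
have the form $HF(\theta)$. With a suitable origin of time and normalization of $a$, it follows that
$$\theta=t+\theta_0+O(t^{-1}),\qquad H=\frac2{3t}+\frac{\sin2\theta}{3t^2}+O(t^{-3}),\qquad a=t^{2/3}\left[1+O(t^{-2})\right].\tag{3}$$

For comoving momentum $k$, the Dirac equation reduces to
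$$i\dot\psi={\bf B}\cdot\boldsymbol\sigma\,\psi,\qquad{\bf B}=(p,\;g\phi\sin\alpha,\;\mu+g\phi\cos\alpha),\qquad p=k/a .\tag{4}$$
Reversing the helicity amounts to $\alpha\to-\alpha$, which leaves our results unchanged. The mode starts at $t_0$ in the lower eigenstate. Its final occupation number $f$ is the probability of the upper eigenstate as $t\to\infty$.

We define $\rho_X=m_Xn_X$, with $n_X=(\pi^2a^3)^{-1}\int dk\,k^2f$. This counts the particles of a Dirac field, or all the quanta of a Majorana field. At late times,
$$\frac{\rho_X}{\rho}=\frac{2\mu g^2}{3\pi^2}\int_0^\infty f\,dy,\qquad y\equiv\frac{k^3}{Q^2}.\tag{5}$$

### 2.2 The Spectrum and the Abundance

Let $n=\lfloor2\mu\rfloor+1\ge2$. For $j\ge n$ define
$$p_j=\sqrt{\frac{j^2}4-\mu^2},\qquad\lambda_j=\frac{\sqrt{j^2/4-\mu^2\cos^2\alpha}}{j!\,(j-1)!}\;\prod_{l=1}^{j-1}\left|\mu\cos\alpha+\frac j2-l\right|,\tag{6}$$
$$c_j=\frac{3\pi j\lambda_j^2}{4p_j^2},\qquad y_j=p_j^3\,(c_jQ)^{2/(2j-1)},\qquad G_j=\left(\frac{y_j}{y}\right)^{j-1/2}.\tag{7}$$

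Fix $\mu$, $\alpha$ and an integer $J\ge n$ such that $\lambda_n,\dots,\lambda_J\neq0$. For real coupling, $J=n$ is always allowed. Every $J$ is allowed if $2\mu\cos\alpha$ is not an integer. We shall prove three statements for $Q\to\infty$.

**Spectrum.** Uniformly for $y\ge Q^{1/J}$,
$$f=f_J+O(y^{-1/4}),\qquad f_J=\frac12\left[1-\prod_{j=n}^J\left(2e^{-G_j}-1\right)\right].\tag{8}$$

**Abundance.**
$$\boxed{\;\frac{\rho_X}{\rho}=\frac{2\mu g^2}{3\pi^2}\left[\sum_{j=n}^J(-1)^{j-n}\,\Gamma\!\left(\frac{2j-3}{2j-1}\right)p_j^3\,(c_jQ)^{2/(2j-1)}+O(Q^{1/J})\right]\;}\tag{9}$$

**Time of production.** At all times for which $g|\phi|\ge m_X$, the integral of the instantaneous occupation number over $y$ is $O(Q^{\delta})$, for every $\delta>0$.

The remainder in eq. (9) is smaller than every term retained. Since $g^2\propto q$, the leading term scales as $q^{2n/(2n-1)}$. For example, for $\alpha=0$ and $1/2<\mu<1$,
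$$\frac{\rho_X}{\rho}\simeq\frac{2\,\Gamma(1/3)}{3\pi^2}\,g^2\mu(1-\mu^2)^{3/2}\left(\frac{3\pi}8\mu^2Q\right)^{2/3}\propto q^{4/3}.$$

According to eq. (8), modes with $y_{n+1}\ll y\ll y_n$ are completely filled, those with $y_{n+2}\ll y\ll y_{n+1}$ are empty, and so on. The outermost shell holds almost all the particles. It fills when the amplitude has fallen to about $A_n=(c_nQ)^{-1/(2n-1)}\ll\mu$, long after the last zero of the mass.

### 2.3 Reduction to Isolated Resonances

Below, $C$ and $c$ denote positive constants independent of $k$ and $Q$, and $\asymp$ means equality up to such constants. Put
$$h=k^{-3/2},\qquad\epsilon=Qh=y^{-1/2}.$$
By the Pauli principle, modes with $y<Q^{1/J}$ contribute at most $Q^{1/J}$ to the integral in eq. (5). For all the others,
$$Q\le\epsilon^{-2J},\qquad h\le\epsilon\ll1,\qquad A\asymp\epsilon p^{3/2},\qquad H\asymp hp^{3/2}.$$
We split the evolution at $t_s=Q\epsilon^{-1/2}$, when $A\asymp\epsilon^{1/2}$ and $p\asymp\epsilon^{-1/3}$.

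**An adiabatic estimate.** We use a form of adiabatic iteration [13]. The Bloch vector obeys $\dot{\bf S}=2{\bf B}\times{\bf S}$. Let $B=|{\bf B}|$ and $\hat{\bf B}={\bf B}/B$. Suppose that functions $\nu\le\kappa\ll B$ satisfy
$$|\partial_t^l\hat{\bf B}|\le C_l\,\nu\kappa^{l-1},\qquad|\partial_t^lB^{-1}|\le C_l\,B^{-1}\kappa^l\qquad(l\ge1).$$
Then for each $K$ there is a unit vector ${\bf v}$, built locally from ${\bf B}$ and its derivatives, such that
$$|{\bf v}-\hat{\bf B}|\le C\nu/B,\qquad|\dot{\bf v}-2{\bf B}\times{\bf v}|\le C\nu(\kappa/B)^K.\tag{10}$$

To see this, set ${\bf v}_0=\hat{\bf B}$. Let ${\bf v}_{i+1}$ be the unit vector near $\hat{\bf B}$ whose part transverse to ${\bf B}$ is $-\hat{\bf B}\times\dot{\bf v}_i/2B$. Leibniz's rule gives, by induction,
$$|\partial_t^l({\bf v}_{i+1}-{\bf v}_i)|\le C(\nu/B)(\kappa/B)^i\kappa^l .$$
The residual ${\bf r}=\dot{\bf v}_K-2{\bf B}\times{\bf v}_K$ obeys $\hat{\bf B}\times{\bf r}=2B({\bf v}_K-{\bf v}_{K+1})_\perp$ and ${\bf r}\cdot{\bf v}_K=0$. This proves eq. (10) with ${\bf v}={\bf v}_K$. Because the exact evolution is a rotation, $|{\bf S}\pm{\bf v}|$ changes by at most $\int|{\bf r}|\,dt$.

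**Early times.** Let $t\le t_s+1$. The direction $\hat{\bf B}$ is a function, with bounded derivatives, of $B_2/p$ and $B_3/p$. All time derivatives of these ratios are $O(A/p)$. The hypotheses therefore hold with $\nu=A/p$ and $\kappa=1+A/p$.

Here $\kappa/B\le C\epsilon^{1/3}$ and $\int\nu\,dt\le CQ$. For $K=6J+6$, the integrated residual is $O(\epsilon^2)$. The initial mismatch is at most $CQ/k^2=C\epsilon h^{1/3}$. Hence
$$|{\bf S}+{\bf v}|\le C(\epsilon^2+\epsilon h^{1/3}).\tag{11}$$

The condition $g|\phi|\ge\mu$ requires $t\le CQ$, and then $\nu/B\le C\epsilon^{4/3}$. Equations (10) and (11) bound the occupation number at those times by $Cy^{-4/3}$, which is integrable. This argument works for any $J$ and makes no use of the $\lambda_j$. It proves the third statement.

**Late times.** For $t\ge t_s$ we use a Floquet normal form, as in the theory of multiphoton transitions [14]. Let $\omega=\sqrt{p^2+\mu^2}$. In the eigenbasis $|\pm\rangle$ of $p\sigma_1+\mu\sigma_3$, the Hamiltonian is
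$$\omega\sigma_3+g\phi\;{\bf e}(p)\cdot\boldsymbol\sigma+\frac{H\mu p}{2\omega^2}\,\sigma_2 ,$$
where ${\bf e}$ is a unit vector.

Expand in powers of $A$ and $H\le A$. The coefficients are trigonometric polynomials in $\theta$. They are also *regular* in $p$, meaning bounded together with all derivatives $(p\partial_p)^l$. By eq. (2), $d/dt$ equals $\partial_\theta$ plus terms which raise the degree in $(A,H)$ and preserve these properties.

A transformation $\psi\to e^{-iY}\psi$, with $Y$ of degree $d$, changes the degree-$d$ part of the Hamiltonian by $i[Y,\omega\sigma_3]-\partial_\theta Y$. It can therefore remove two kinds of term:

- a term $e^{-ij\theta}\sigma_3$ with $j\ne0$, on dividing by $j$;
- a term $e^{-ij\theta}\sigma_+$, on dividing by $2\omega-j$.

In the second case we remove only the fraction $1-\chi(2\omega-j)$. The smooth cut-off $\chi$ equals one on $[-\eta,\eta]$ and vanishes outside $[-2\eta,2\eta]$. We fix $\eta$ so that $6\eta$ is smaller than one and than every nonzero value of $|2\mu-j|$.

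Both $Y$ and $[Y,\omega\sigma_3]$ are then regular, so the procedure can be repeated uniformly in $p$. After degree $L=4J+4$, a unitary transformation $W=1+O(A)$ has produced the Hamiltonian
$${\cal H}=\Omega\,\sigma_3+\sum_{j\ge2\mu}\left(\Lambda_je^{-ij\theta}\sigma_++{\rm h.c.}\right)+O(A^{L+1}).\tag{12}$$
The sum is finite. The functions $\Omega$ and $\Lambda_j$ do not depend on $\theta$, and $\Lambda_j$ vanishes for $|2\omega-j|>2\eta$.

All terms of degree one have been removed, because $2\mu>1$. Moreover, at $H=0$ every expression is a polynomial in $z=\frac12Ae^{-i\theta}$ and $\bar z$. Thus
$$\Omega=\omega+O(A^2),\qquad\Lambda_j=\Lambda_j^{(0)}(p)\,A^j+O(A^{j+2}+AH).\tag{13}$$
The remainder in eq. (12) integrates over $t\ge t_s$ to at most $CQ\epsilon^{L/2}\le C\epsilon^2$.

**Matching.** On $[t_s,t_s+1]$ all the $\Lambda_j$ vanish, since $p$ is large. Let ${\bf v}'$ be the third axis of the frame of eq. (12), expressed in the original frame. Both ${\bf v}$ and ${\bf v}'$ are close to $\hat{\bf B}$, have bounded derivatives of every order, and solve the Bloch equation up to $O(\epsilon^2)$.

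Their difference ${\bf d}$ is orthogonal to their sum, so $|{\bf B}\times{\bf d}|\ge cp|{\bf d}|$. In the supremum norm on this interval, we obtain
$$\|{\bf d}\|\le C\epsilon^{1/3}\left(\|\dot{\bf d}\|+\epsilon^2\right).$$
Now use the interpolation inequality $\|\dot{\bf d}\|\le C(s^{-1}\|{\bf d}\|+s^{12}\|\partial_t^{13}{\bf d}\|)$, valid for $0<s\le1$, with $s=\epsilon^{1/6}$. It gives $\|{\bf d}\|\le C\epsilon^2$.

Let $\tilde f$ be the occupation number obtained from eq. (12), without its remainder, starting from $|-\rangle$. We have shown that
$$\left|\sqrt f-\sqrt{\tilde f}\,\right|\le C(\epsilon^2+\epsilon h^{1/3}).\tag{14}$$

### 2.4 The Resonant Amplitudes

We now show that $|\Lambda_j^{(0)}(p_j)|=\lambda_j$. The idea of retaining only the positive-frequency part of the background is Brown's [15]. Related product formulae are known for the gaps of the Whittaker–Hill equation [16].

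Set $H=0$ and $p=p_j$, so that $\omega=j/2$. The normal form is an identity between power series in $z$ and $\bar z$, so we may put $\bar z=0$. Equation (12) becomes $\frac j2\sigma_3+Mz^j\sigma_++O(z^{j+1})$, with $M=2^j\Lambda^{(0)}_j$.

Consider the solution that reduces to $e^{ijt/2}|-\rangle$ at $z=0$. Its first term growing with time is $-iMt\,z^je^{ijt/2}|+\rangle$. This term is unchanged by $W$, and also by the factor $e^{-z}$, since both equal one at $z=0$.

Multiplying the solution of eq. (4) by $e^{-z}$ turns its Hamiltonian into
$${\cal H}_0-2z\,|\!\downarrow\rangle\langle\downarrow\!|,\qquad{\cal H}_0=p_j\sigma_1+\mu\sigma_3 .$$
Here $|\!\downarrow\rangle$ is the eigenvector of $\sigma_2\sin\alpha+\sigma_3\cos\alpha$ with eigenvalue $-1$. The perturbation now has rank one, so the perturbation series factorizes. With intermediate energies $E_l=l-j/2$,
$$M=(-2)^j\langle+|\!\downarrow\rangle\langle\downarrow\!|-\rangle\prod_{l=1}^{j-1}\langle\downarrow\!|(E_l-{\cal H}_0)^{-1}|\!\downarrow\rangle .$$
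The factors are
$$\langle\downarrow\!|(E_l-{\cal H}_0)^{-1}|\!\downarrow\rangle=\frac{\mu\cos\alpha+j/2-l}{l(j-l)},\qquad\left|\langle+|\!\downarrow\rangle\langle\downarrow\!|-\rangle\right|=\frac{\sqrt{j^2/4-\mu^2\cos^2\alpha}}{j}.$$
Their product gives eq. (6).

As a check, take $j=1$ and $\mu<1/2$. The golden rule with this amplitude gives the known inflaton widths: $g^2(1-4\mu^2)^{3/2}/8\pi$ for $\alpha=0$, and $g^2(1-4\mu^2)^{1/2}/8\pi$ for $\alpha=\pi/2$.

### 2.5 Passage through a Resonance

As $p$ decreases, a mode crosses the disjoint windows $|2\omega-j|\le3\eta$ in order of decreasing $j$. Between windows, its occupation number is constant.

Inside a window we go to the frame rotating as $e^{-ijt}$. The Hamiltonian there has detuning $\Delta=2\Omega-j$ and coupling $\tilde\Lambda=\Lambda_je^{-ij(\theta-t)}$. We shall use the fact that the angle between ${\bf S}$ and the field changes by no more than the length of the path traced by the field direction. That length is at most a constant times the total variation of $\tilde\Lambda/\Delta$.

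**The threshold window.** If $2\mu$ is an integer, there is a last window with $j=2\mu$. In it, $\Delta\asymp p^2$ and $|\tilde\Lambda|\le C\epsilon^2p^3$, and a time derivative brings a factor $O(1/t)$ to these bounds. The total variation is at most $C\int\epsilon^2p\,dt/t\le C\epsilon^2$. This window can be dropped within the error in eq. (14).

**An upper bound.** In a window with $j\ge n$, we have $p\asymp1$, $t\asymp1/h$ and $-\dot\Delta\asymp h$. Also,
$$|\tilde\Lambda|\le C\ell_j,\qquad|\partial_t\tilde\Lambda|\le C\ell_jh,\qquad\ell_j=\epsilon^j+\epsilon h\le2\epsilon^2 .$$
Let $t_r$ be the zero of $\Delta$. Let $U$ be the propagator between a time $t$ and the end of the window on the same side of $t_r$. The variation bound gives
$$\|[U,\sigma_3]\|\le C\min\left(1,\frac{\ell_j}{h|t-t_r|}\right).\tag{15}$$
The interval $|t-t_r|\le h^{-1/2}$ adds an amplitude of at most $C\ell_jh^{-1/2}$. The transition probability $P_j$ across the whole window therefore obeys
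$$\sqrt{P_j}\le C\min(1,\ell_jh^{-1/2}).\tag{16}$$

It follows that $\sqrt{\tilde f}\le C\min(1,\epsilon^2h^{-1/2})$. Combining this with eq. (14), and using $\min(1,x)\le x^{2/3}$, we find
$$|f-\tilde f|\le C\epsilon^2,\qquad f\le C\left(Qy^{-3/2}+y^{-4/3}\right).\tag{17}$$
For $y\ge Q^2$, both $f$ and $f_J$ are thus $O(1/y)$, and their integrals over this region are $O(1)$. It remains to treat
$$Q^{1/J}\le y\le Q^2,\qquad\text{where}\qquad Q^{-2}\le h\le\epsilon^2 .$$

In this range we make two simplifications.

1. We replace $p,A,H,\theta$ by $kt^{-2/3}$, $Q/t$, $2/(3t)$, $t+\theta_0$ while the windows are crossed. By eqs. (3) and (13), the Hamiltonian changes by $O(h^2+\epsilon^2h)$ during a time $O(1/h)$. The state therefore changes by $O(\epsilon^2)$.
2. We drop the windows with $j>J$. By eq. (16), this changes $\tilde f$ by at most $C(\epsilon^2+Q^{1/2}y^{-J/2-1/4})$. The last term is at most $y^{-1/4}$, and its integral is $O(Q^{3/(4J)})$.

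From now on $\tilde f$ refers to the simplified problem.

**The transition probability.** For the Hamiltonian $\frac12\dot\Delta\,t\,\sigma_3+\Lambda\sigma_++\Lambda^*\sigma_-$ with constant $\dot\Delta$ and $\Lambda$, the Landau–Zener formula [17] gives the exact transition probability
$$1-e^{-G},\qquad G=2\pi|\Lambda|^2/|\dot\Delta| .$$
We need it for slowly varying coefficients, uniformly in $G$. The following comparison is in the spirit of ref. [18].

Use the time variable $x=\sqrt h\,(t-t_r)$, and call the rescaled field ${\bf b}$. Its third component has modulus $\asymp|x|$. Its transverse part is $O(\gamma)$, where $\gamma=\ell_jh^{-1/2}$. For $l\ge1$,
$$|\partial_x^l{\bf b}|\le Ch^{(l-1)/2}\le Cb^{1-l}.$$
So eq. (10) applies wherever $b\gg1$, with $\nu=\kappa=1/b$. Set $x_0=h^{-\delta}$ with $\delta=1/(12J)$, and choose $K$ so that $x_0^{-2K}\le\sqrt h$.

*Case $\gamma\ge x_0$.* The term $\epsilon^j$ dominates $\ell_j$. Since $\lambda_j\ne0$, we have $b\ge c(|x|+\gamma)$ throughout the window. The state then follows ${\bf v}$ up to $O(x_0^{-2K})$. At the two ends, ${\bf v}$ points in opposite directions along the third axis. The transition is thus complete up to $O(\sqrt h)$, as it is in the Landau–Zener formula.

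*Case $\gamma<x_0$.* Compare ${\bf b}$ with the Landau–Zener field having the same coupling and slope at $x=0$. For $|x|\le x_0$, the two fields and their derivatives differ by $O(\sqrt h\,x_0^2)$. The propagators across this interval therefore differ by $O(\sqrt h\,x_0^3)$. Outside it, each evolution follows its own vector ${\bf v}$ up to $O(x_0^{-2K})$. At $x=\pm x_0$ the two vectors differ by $O(\sqrt h\,x_0^2)$.

In both cases, the moduli of the amplitudes agree with the Landau–Zener values up to $O(h^{1/2-3\delta})$.

By eq. (13), the resonance occurs at $p=p_j+O(\epsilon^2)$, close to the time $t_j=p_j^{-3/2}/h$. At that point,
$$|\dot\Delta|=\frac{8p_j^2}{3jt_j}\left[1+O(\epsilon^2)\right],\qquad|\Lambda_j|=\lambda_j\left(\frac Q{t_j}\right)^j\left[1+O(\epsilon^2)\right]+O(\epsilon h).$$
Hence $\sqrt G=\sqrt{G_j}\,[1+O(\epsilon^2)]+O(\epsilon^2)$, with $G_j$ as in eq. (7). We conclude that
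$$\sqrt{P_j}=\sqrt{1-e^{-G_j}}+O(E),\qquad\sqrt{1-P_j}=e^{-G_j/2}+O(E),\qquad E=\epsilon^2+h^{1/2-3\delta}.\tag{18}$$

### 2.6 The Sum over Resonances

Let $\zeta=\epsilon^2h^{-3\delta}$, so that $\zeta\le\epsilon^2Q^{1/(2J)}\le\epsilon$. Let $s_j=\sqrt{P_j(1-P_j)}$.

Both $\sqrt{P_j}$ and $\sqrt{1-e^{-G_j}}$ are at most $C\min(1,\epsilon^2h^{-1/2})$, and this bound times $E$ is $O(\zeta)$. Also, $G_j\le C\epsilon^{2(j-i)}G_i$ for $j>i$. Equation (18) then gives
$$P_j=1-e^{-G_j}+O(\zeta),\qquad s_is_j\le\sqrt{G_iG_j}\,e^{-G_i/2}+C\zeta\le C(\epsilon^{j-i}+\zeta).\tag{19}$$

Let ${\cal R}_j$ be the rotation of the Bloch vector over a time interval containing window $j$, with successive intervals adjacent. Then
$$1-2\tilde f=({\cal R}_n{\cal R}_{n+1}\cdots{\cal R}_J)_{33}.$$
The $33$ entry of ${\cal R}_j$ is $1-2P_j$. Its entries mixing longitudinal and transverse directions are at most $2s_j$.

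Expand the matrix product. The purely longitudinal term is $\prod_j(1-2P_j)$. Every other term contains a factor $s_is_j$ with $i\neq j$, and is therefore $O(\epsilon)$. This proves eq. (8).

For eq. (9) we need one more order. By eq. (19), all the interference terms are $O(\zeta)$, except those which are transverse only between two neighbouring resonances. We now show that these exceptions cancel in the momentum integral.

Replace $k$ by $ke^{h\xi}$, with $\xi$ bounded and the time intervals held fixed. Then
$$\partial_\xi{\cal H}=h\,\frac{p^2}{\omega}\,\sigma_3+O(h\epsilon^2).$$
Insert this in Duhamel's formula for the $\xi$-derivative of each propagator. Move $\sigma_3$ to the initial time if $t<t_r$, and to the final time if $t>t_r$. By eq. (15), the error is at most
$$C\epsilon^2+Ch\int dt\,\min\left(1,\frac{\epsilon^2}{h|t-t_r|}\right)\le C\epsilon^2\ln\frac1\epsilon .$$
To this accuracy, the shift in $k$ only inserts rotations about the third axis. Between ${\cal R}_j$ and ${\cal R}_{j+1}$, the inserted angle is $\xi D_j$, where
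$$D_j=2h\int_{t_{j+1}}^{t_j}\frac{p^2}\omega\,dt=3\int_{p_j}^{p_{j+1}}\frac{dp}{\omega\sqrt p}>0 .$$
These constants depend on neither $k$ nor $Q$. Each remaining interference term is a linear combination of $\cos\xi D_j$ and $\sin\xi D_j$.

Average over $\xi$, using as weight the convolution of the uniform distributions on $[0,2\pi/D_j]$ for $n\le j<J$. This removes all such terms. The average of $\tilde f$ is therefore $f_J+O(\zeta+\epsilon^2\ln\epsilon^{-1})$.

The shift in $k$ has Jacobian $1+O(h)$ in the variable $y$, and it moves the end points by $O(hy)=O(1)$. Since $h\le\epsilon^2=1/y$, averaging changes the integral of $\tilde f$ by only $O(\ln Q)$. Collecting all the errors,
$$\int_0^\infty(f-f_J)\,dy=O\!\left(Q^{1/J}+Q^{3/(4J)}+Q^{1/(2J)}\ln^2Q\right)=O(Q^{1/J}).$$

Finally, write
$$f_J=\sum_{j=n}^J\left(1-e^{-G_j}\right)\prod_{i=n}^{j-1}\left(2e^{-G_i}-1\right),$$
and replace each product by $(-1)^{j-n}$. For $y\ge1$ the error is at most
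$$2\sum_{i<j}G_je^{-G_i}\le\frac Cy\sum_iG_ie^{-G_i},$$
whose integral is $O(1)$. The region $y<1$ also contributes $O(1)$. The remaining integrals are
$$\int_0^\infty\left(1-e^{-G_j}\right)dy=\Gamma\!\left(\frac{2j-3}{2j-1}\right)y_j .$$
Together with eq. (5), this completes the proof of eq. (9).

## 3 Leptogenesis

The numbers in this section are estimates. They come from the first two terms of eq. (9), whose remainder constant we have not computed.

### 3.1 Production at Preheating

We identify $X$ with the lightest right-handed neutrino, of mass $M_1$ and CP asymmetry $\epsilon_{CP}$. Assume that the decay times of the neutrino and of the inflaton are both much longer than the production time $Q/(A_nm_\phi)$. Assume also that the neutrinos never dominate the energy density, and that wash-out is negligible. The baryon asymmetry is then [1]
$$\frac{n_B}s=\frac{28}{79}\,\frac{3\epsilon_{CP}T_{RH}}{4M_1}\,\frac{\rho_X}{\rho}\simeq\frac{14\,g^2\epsilon_{CP}}{79\pi^2}\,\frac{T_{RH}}{m_\phi}\,\Gamma\!\left(\frac{2n-3}{2n-1}\right)p_n^3\,(c_nQ)^{2/(2n-1)}.$$

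As an example, take $m_\phi=10^{13}$ GeV, $M_1=0.75\,m_\phi$, $\alpha=0$ and $q=10^7$, which corresponds to $g\simeq0.02$. Equation (9) gives $\rho_X/\rho\simeq4\times10^{-3}$, and
$$\frac{n_B}s\simeq1.3\times10^{-6}\,\epsilon_{CP}\left(\frac{T_{RH}}{10^{10}\ {\rm GeV}}\right).$$
The production time is about $10^5/m_\phi$, so the neutrino width must be well below $10^8$ GeV.

For $T_{RH}=10^{10}$ GeV, the observed asymmetry requires $\epsilon_{CP}\simeq7\times10^{-5}$. This is a tenth of the Davidson–Ibarra bound for hierarchical neutrinos [19]. Equation (1) would instead require $\epsilon_{CP}\simeq2\times10^{-2}$, far above that bound.

For a Majorana neutrino, the relative phase $\alpha$ of the mass and the coupling is physical and need not be small. The total mass then never falls below $M_1|\sin\alpha|$, and there are no zero crossings. The exponent in eq. (9) is nevertheless unchanged, except at the finitely many phases for which $\lambda_n=0$.

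### 3.2 Comparison with Production at the Zero Crossings

Write $\rho_X/\rho={\cal E}\,g^2/3\pi^2$, so that eq. (1) is ${\cal E}=1$. The random-phase formula of ref. [5] is
$$1-2f=\prod_i\left[1-2\exp\left(-\frac{\pi k^2}{a_i^2|\dot m_i|}\right)\right],$$
where the product runs over the $N\simeq Q/\pi\mu$ zeros of the total mass $m$. The largest value of $a_i^2|\dot m_i|$ is $\sqrt3\,\mu\,(Q/2\mu)^{4/3}$. To logarithmic accuracy, this formula therefore gives
$${\cal E}_{\rm cross}\simeq0.10\,\sqrt\mu\,(\ln N)^{3/2}.$$

The table compares this with the first two terms of eq. (9), for $\alpha=0$.

| $m_X/m_\phi$ | $q$ | $A_n$ | ${\cal E}$, first term | ${\cal E}$, second term | ${\cal E}_{\rm cross}$ |
|---|---|---|---|---|---|
| 0.75 | $10^6$ | 0.09 | 155 | −13 | 1.6 |
| 0.75 | $10^7$ | 0.06 | 334 | −20 | 2.0 |
| 1.25 | $10^8$ | 0.22 | 44 | −19 | 2.9 |
| 1.25 | $10^{12}$ | 0.09 | 278 | −73 | 5.5 |

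In the third row the expansion is only marginally useful. The last row needs an inflaton lighter than $10^{13}$ GeV to keep $g$ small.

Equation (9) holds at every fixed mass above $m_\phi/2$, but it is not uniform in the mass. The coefficient $c_n$ falls factorially with $n$, so heavier fermions reach the asymptotic regime only at much larger $q$. For $q\lesssim10^{10}$, the enhancement is important for $m_X$ up to about $2m_\phi$. For $m_X\gg m_\phi$ at those couplings, we do not improve on the estimates of refs. [1,5], or on their maximum mass. Our proof also treats the inflaton as a given background, so its application requires $\rho_X\ll\rho$ and control of radiative corrections to the potential.

In conclusion, the last zero of the fermion mass does not mark the end of preheating. At large coupling, the abundance is set by the lowest kinematically open multi-inflaton resonance and is given by eq. (9). Right-handed neutrinos just too heavy for ordinary inflaton decay are therefore a much stronger source of baryon asymmetry than the zero crossings alone suggest.
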